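\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\GS}{\mathfrak S}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\eff}{\eta_\gamma^{\mathrm{eff}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}

\title{R\'enyi entanglement entropies of the free Fermi gas\\ at high temperature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

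\begin{abstract}
Leschke, Sobolev, and Spitzer found the leading high-temperature behavior of the R\'enyi entanglement entropies of the free Fermi gas in $\R^d$, both at fixed chemical potential and at fixed particle density. We give a short, self-contained proof of their two formulas. It uses a resolvent identity, the sampling theorem, Kac's count of closed paths, and Cauchy's formula. No earlier trace formula or estimate for Wiener--Hopf operators is needed. The proof covers every R\'enyi index $\gamma>0$ and extends the formulas to $d=1$, to Lipschitz boundaries without further smoothness, and to Hamiltonians of any positive order. As a by-product, the entanglement entropy is non-negative at all temperatures if $\gamma\le2$.
\end{abstract}

\tableofcontents

\section{Introduction}

We first recall the problem and the entropies in question. We then describe the results and compare the proof with earlier work.

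\subsection{Physical background}

The entanglement entropy (EE) of a Fermi gas measures the correlations between the particles in a region $\alpha\Lambda\subset\R^d$ and those outside it. In the ground state of the free gas it grows like $\alpha^{d-1}\ln\alpha$ as $\alpha\to\infty$ \cite{GK,LSS14}. At a fixed temperature $T>0$ it grows like $\alpha^{d-1}$, with a coefficient that goes back to Widom \cite{W60,W82}; see \cite{LSS16,LSS17,S19}. The joint behavior for large $\alpha T^{1/2m}$ and large $T$, where $2m$ is the order of the Hamiltonian, was announced in \cite{LSS16} and established in \cite{LSS22}. That result is the subject of this paper.

\subsection{Operators and entropies}

For a bounded self-adjoint operator $A$, an orthogonal projection $P$, and a function $f$ put
\[
\CD(A,P;f):=Pf(PAP)P-Pf(A)P .
\]
This difference vanishes for affine $f$. For a bounded real symbol $a$ let $\op_\alpha(a):=a(-\ii\nabla/\alpha)$ on $L^2(\R^d)$, and let
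\[
D_\alpha(a,\Lambda;f):=\CD(\op_\alpha(a),\chi_\Lambda;f),
\]
where $\chi_\Lambda$ is the indicator function of $\Lambda$. A dilation turns this operator into $D_1(a,\alpha\Lambda;f)$.

A single-particle Hamiltonian $h:\R^d\to\R$ and a chemical potential $\mu\in\R$ determine the Fermi symbol and the particle density,
\[
a_{T,\mu}(\xi):=\frac1{1+\ee^{(h(\xi)-\mu)/T}},\qquad
\varrho(T,\mu):=\frac1{(2\pi)^d}\int a_{T,\mu}(\xi)\dd\xi .
\]
The entropy functions on $[0,1]$ are
\[
\eta_\gamma(t):=\frac{\ln[t^\gamma+(1-t)^\gamma]}{1-\gamma}\quad(0<\gamma\ne1),\qquad
\eta_1(t):=-t\ln t-(1-t)\ln(1-t).
\]
As in \cite{LSS22}, the R\'enyi EE is
\begin{equation}\label{EE}
\mathrm H_\gamma(T,\mu;\Lambda):=\tr D_1(a_{T,\mu},\Lambda;\eta_\gamma)+\tr D_1(a_{T,\mu},\R^d\setminus\Lambda;\eta_\gamma).
\end{equation}

\subsection{Summary of the results and earlier work}

Theorems \ref{thm:mu} and \ref{thm:rho} give the asymptotics of $\mathrm H_\gamma(T,\mu;\alpha\Lambda)$ as $\alpha T^{1/2m}\to\infty$ and $T\to\infty$, at fixed $\mu$ and at fixed density. They contain the main results of \cite{LSS22}, namely Theorems 6.1 and 6.3 there. Those theorems assume in addition that $d\ge2$, that $m$ is an integer, and that $\partial\Lambda$ is piece-wise $C^1$.

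The only earlier proof known to us is that of \cite{LSS22}. It removes a neighborhood of $\xi=0$ from the symbol and controls the error by the quasi-commutator bounds of \cite{S17} and the multi-scale estimates of \cite{LSS17}. It then applies three asymptotic theorems from \cite{S19}, together with finiteness and continuity results for Widom's coefficient from the same paper.

We need none of these results. The Fermi symbol stays away from $1$, and $\eta_\gamma$ is holomorphic inside a thin triangle that has a vertex at $0$ and contains the spectrum. Cauchy's formula on that triangle reduces both regimes to resolvents, and Montel's theorem reduces resolvents to powers. For powers the trace is an explicit integral. One dyadic decomposition supplies all the bounds, including those near $\xi=0$. The finiteness of the coefficient comes out of the same argument, because its integrand has a fixed sign for resolvents at negative points.

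Most ingredients are old. The computation for powers is that of Kac \cite{Kac} and Widom \cite{W60}, including the Hunt--Dyson identity used in \cite{Kac}; see \cite{KR26} for a recent elementary account of such path counting on $\Z$. Lemma \ref{lem:vol} is a simple case of the dilation formulas in \cite{KR18}. Contour integrals for entropies appear in \cite{JK}. The interpolation in Lemma \ref{lem:res} is the idea behind the bounds of \cite{S17}. Estimates like \eqref{Vq} are known from \cite{S14,LSS17}, and phase-space decompositions are a standard way to obtain them, see also \cite{IM,KL}. Our contribution is the short route through these ingredients.

Section \ref{s:basic} fixes the assumptions, Section \ref{s:bounds} proves two bounds, and Section \ref{s:asym} proves one general limit theorem. Section \ref{s:main} applies it to the Fermi gas. The Appendix, on the sign of the EE, is not used elsewhere.

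We write $X\lesssim Y$ if $X\le CY$ with a constant independent of the varying parameters. We put $\lu x\ru:=(1+|x|^2)^{1/2}$ and $\check a(x):=(2\pi)^{-d}\int\ee^{\ii x\cdot\xi}a(\xi)\dd\xi$, so that $\op_1(a)$ has the kernel $\check a(x-y)$. The class $\GS_q$ consists of the compact operators whose singular values satisfy $\|X\|_q^q:=\sum_k s_k(X)^q<\infty$. Besides textbook analysis we use only the inequality \cite[Theorem 11.5.9]{BS}
\begin{equation}\label{tri}
\Big\|\sum_i X_i\Big\|_q^q\le\sum_i\|X_i\|_q^q,\qquad 0<q\le1 .
\end{equation}

\section{Basic definitions and elementary facts}\label{s:basic}

\subsection{The region $\Lambda$}

The following condition is in force throughout, with any $d\ge1$.

\begin{cond}\label{c:dom}
The set $\Lambda\subset\R^d$ is open, and $\Lambda$ or its complement is bounded. Near each boundary point, in suitable Cartesian coordinates $x=(\hat x,x_d)$, it coincides with $\{x_d>\Phi(\hat x)\}$ for a Lipschitz function $\Phi$.
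\end{cond}

The set $\R^d\setminus\overline\Lambda$ then satisfies the condition too. We denote the outer normal by $\bn_x$ and the surface measure by $\sigma$ (the counting measure if $d=1$). Since $\partial\Lambda$ is a finite union of bounded Lipschitz graphs,
\begin{equation}\label{cover}
\partial(\ell\Lambda)\ \text{ is covered by }\lesssim(1+\ell)^{d-1}\text{ unit balls},\qquad \ell>0 .
\end{equation}

\begin{lem}\label{lem:vol}
For $s=(s_1,\dots,s_k)\in(\R^d)^k$ let $\omega(s)$ be the volume of the set of all $x\in\Lambda$ such that $x+s_i\notin\Lambda$ for some $i$. Then $\omega(s)\lesssim\max_i|s_i|$ and
\[
\lim_{L\to\infty}L\,\omega(s/L)=\int_{\partial\Lambda}\max\{0,\bn_x\cdot s_1,\dots,\bn_x\cdot s_k\}\,\sigma(\mathrm dx).
\]
\end{lem}

\begin{proof}
The set lies within distance $r=\max_i|s_i|$ of $\partial\Lambda$. So \eqref{cover} gives the bound for $r\le1$. For $r>1$ use $\omega(s)\le k\min\{|\Lambda|,|\R^d\setminus\Lambda|\}$.

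For the limit, a continuous partition of unity lets us work in one chart. Put $s_0=0$. For large $L$ the set belonging to $s/L$ is there the layer $0<x_d-\Phi(\hat x)\le H_L(\hat x)/L$, where
\[
H_L(\hat x)=\max_{0\le i\le k}\big\{L[\Phi(\hat x+\hat s_i/L)-\Phi(\hat x)]-s_{i,d}\big\}.
\]
The functions $H_L$ are uniformly bounded. By Rademacher's theorem they converge almost everywhere to $\lu\nabla\Phi\ru\max_{0\le i\le k}\bn_x\cdot s_i$. As $\sigma(\mathrm dx)=\lu\nabla\Phi\ru\dd\hat x$, dominated convergence gives the claim.
\end{proof}

\subsection{The coefficient $\CB$}

Widom's coefficient is defined by
\begin{align}
U(u,v;f)&:=\int_0^1\frac{f(\theta u+(1-\theta)v)-\theta f(u)-(1-\theta)f(v)}{\theta(1-\theta)}\dd\theta,\label{U}\\
\CB(a,\partial\Lambda;f)&:=\frac1{2(2\pi)^{d+1}}\int_{\partial\Lambda}\int_{\R^d}\int_\R\frac{U(a(\xi),a(\xi+t\bn_x);f)}{t^2}\dd t\dd\xi\,\sigma(\mathrm dx).\label{B}
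\end{align}
In \cite{LSS22} the integral is a principal value at $t=0$. We shall see that it converges absolutely in all our cases. The substitution $t\mapsto-t$ shows that $\Lambda$ and $\R^d\setminus\overline\Lambda$ have the same coefficient.

Let $R_z(t):=(z-t)^{-1}$ and $g_n(t):=t^n$, so that $R_z=\sum_{n\ge0}z^{-n-1}g_n$ for large $z$. With $w=\theta u+(1-\theta)v$ we have
\begin{equation}\label{UR}
\frac{R_z(w)-\theta R_z(u)-(1-\theta)R_z(v)}{\theta(1-\theta)}=-\frac{(u-v)^2}{(z-u)(z-v)(z-w)} .
\end{equation}
Hence $U(u,v;R_z)=-[R_z(u)-R_z(v)]\int_v^uR_z(w)\dd w$. Comparing powers of $z^{-1}$ gives
\begin{equation}\label{Un}
U(u,v;g_n)=-\sum_{k=1}^{n-1}\frac1k\,(u^k-v^k)(u^{n-k}-v^{n-k}).
\end{equation}

\subsection{Symbols and test functions}

The rescaled Fermi symbols are not uniformly smooth at the origin. The next condition allows for this.

\begin{cond}\label{c:sym}
The symbol $b\in C^\infty(\R^d)$ takes values in $[0,M]$. For some $\varepsilon\in(0,1]$, all $N$, and all multi-indices $\beta\ne0$,
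\[
b(\xi)\le C_N\lu\xi\ru^{-N},\qquad|\partial^\beta b(\xi)|\le C_{\beta,N}\,|\xi|^{\varepsilon-|\beta|}\lu\xi\ru^{-N},\qquad\xi\ne0 .
\]
\end{cond}

Fix $M'>M$ and $\kappa>0$. Let $\Delta$ be the closed triangle with vertices $0$ and $M'\pm\ii\kappa$, and let $\Gamma$ be its positively oriented boundary. Then
\begin{equation}\label{sector}
|z-t|\gtrsim|z|+t,\qquad z\in\Gamma,\ t\in[0,M].
\end{equation}

\begin{cond}\label{c:f}
The function $f$ is continuous on $\Delta$ and holomorphic in its interior, and $|f(z)|\le C|z|^\delta$ on $\Delta$ for some $\delta>0$.
\end{cond}

For such a function Cauchy's formula reads
\begin{equation}\label{cauchy}
f(t)=\frac1{2\pi\ii}\int_\Gamma f(z)R_z(t)\dd z,\qquad t\in[0,M].
\end{equation}
The case $t=0$ follows by letting $t\downarrow0$, since the integrand is $\lesssim|z|^{\delta-1}$ by \eqref{sector}.

If $M<1$, then $\eta_\gamma$ satisfies Condition \ref{c:f} on a suitable triangle, with any $\delta<\min\{1,\gamma\}$. Indeed, take $M'<1$ and take $\kappa$ so small that $|\arg z|$ and $|\arg(1-z)|$ are less than $\pi/(2\gamma)$ on $\Delta\setminus\{0\}$. Then $z^\gamma+(1-z)^\gamma$ has positive real part on $\Delta$, and the principal branches define the extension.

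\section{Trace-class bounds}\label{s:bounds}

The first lemma bounds $\CD(A,P;f)$ by the off-diagonal block of $A$. The second estimates that block for $A=\op_L(b)$.

\begin{lem}\label{lem:res}
Let $0\le A\le M$, let $P$ be an orthogonal projection, and let $V:=PA(1-P)\in\GS_q$ with $0<q\le1$. Then, for $z\notin[0,M]$,
\begin{align}
\CD(A,P;R_z)&=-R_z(PAP)\,V\,R_z(A)P,\label{resid}\\
\|\CD(A,P;R_z)\|_1&\le2\dist(z,[0,M])^{-1-q}\,\|V\|_q^q.\label{resb}
\end{align}
If $f$ satisfies Condition \ref{c:f} with $\delta>q$, then $\CD(A,P;f)$ is of trace class and
\begin{equation}\label{trc}
\tr\CD(A,P;f)=\frac1{2\pi\ii}\int_\Gamma f(z)\tr\CD(A,P;R_z)\dd z .
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{resid} is the resolvent identity, because $P$ commutes with $PAP$ and $P(PAP-A)=-V$. Put $r=\dist(z,[0,M])$. The $k$-th singular value of $\CD(A,P;R_z)$ is at most $2/r$ by its definition, and at most $s_k(V)/r^2$ by \eqref{resid}. So it is at most $(2/r)^{1-q}(s_k(V)/r^2)^q$, and summing over $k$ gives \eqref{resb}.

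Now apply \eqref{cauchy} to $A$ and to $PAP$. By \eqref{sector} and \eqref{resb} the resulting integral for $\CD(A,P;f)$ has an integrand of trace norm $\lesssim|z|^{\delta-1-q}$, which is integrable on $\Gamma$.
\end{proof}

\begin{lem}\label{lem:off}
Let $b$ satisfy Condition \ref{c:sym} and let $0<q\le1$. Then
\begin{align}
\|\chi_\Lambda\op_L(b)(1-\chi_\Lambda)\|_q^q&\lesssim(1+L)^{d-1},\qquad L>0,\label{Vq}\\
|\check b(x)|&\lesssim\lu x\ru^{-d-\varepsilon},\qquad x\in\R^d.\label{ker}
\end{align}
The constants depend on $b$ only through the constants in Condition \ref{c:sym}.
\end{lem}

\begin{proof}
Fix an integer $N$ with $(N-d)q\ge d+1$.

\emph{Step 1.} Let $c$ be smooth and supported in $\{|\xi|\le2\}$, so that $|\check c(x)|\lesssim\|c\|_{C^N}\lu x\ru^{-N}$. Fix $\varphi\in C_0^\infty((-\pi,\pi)^d)$ equal to $1$ on that ball. Parseval's identity for Fourier series on $(-\pi,\pi)^d$ gives the sampling formula
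\[
\check c(x-y)=\sum_{p\in\Z^d}\check c(x-p)\,\check\varphi(p-y).
\]
For $\Omega=\ell\Lambda$ it writes $\chi_\Omega\op_1(c)(1-\chi_\Omega)$ as a sum of operators of rank at most one. The open ball of radius $\dist(p,\partial\Omega)$ about $p$ misses either $\Omega$ or its complement. Hence the $p$-th term has norm
\[
\|\check c(\cdot-p)\|_{L^2(\Omega)}\,\|\check\varphi(p-\cdot)\|_{L^2(\R^d\setminus\Omega)}\lesssim\|c\|_{C^N}\lu\dist(p,\partial\Omega)\ru^{d-N}.
\]
By \eqref{tri}, \eqref{cover}, and a dilation we obtain, for all $\ell>0$,
\begin{equation}\label{one}
\|\chi_\Lambda\op_\ell(c)(1-\chi_\Lambda)\|_q^q\lesssim\|c\|_{C^N}^q\sum_{p\in\Z^d}\lu\dist(p,\partial\Omega)\ru^{-d-1}\lesssim\|c\|_{C^N}^q(1+\ell)^{d-1}.
\end{equation}

\emph{Step 2.} Let $\psi$ be smooth, supported in $\{|\xi|\le2\}$, and equal to $1$ for $|\xi|\le1$. With $r$ running through the integer powers of $2$, write
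\[
b(\xi)=b(0)\psi(\xi)+\sum_rc_r(\xi/r),\qquad c_r(\xi):=[b(r\xi)-b(0)\psi(r\xi)]\,[\psi(\xi)-\psi(2\xi)].
\]
Each $c_r$ is supported in $\{1/2\le|\xi|\le2\}$. Condition \ref{c:sym} implies $|b(\xi)-b(0)|\lesssim|\xi|^\varepsilon$, and then $\|c_r\|_{C^N}\lesssim\min\{r^\varepsilon,r^{-N}\}$. In particular, the series converges uniformly and in $L^1$. Since $\op_L(c_r(\cdot/r))=\op_{Lr}(c_r)$, the bounds \eqref{tri} and \eqref{one} show that the left-hand side of \eqref{Vq} is
\[
\lesssim(1+L)^{d-1}+\sum_r\min\{r^\varepsilon,r^{-N}\}^q(1+Lr)^{d-1}\lesssim(1+L)^{d-1}.
\]
The same decomposition gives $|\check b(x)|\lesssim\lu x\ru^{-N}+\sum_rr^{d+\varepsilon}\lu rx\ru^{-N}\lesssim|x|^{-d-\varepsilon}$. As $\check b$ is bounded, \eqref{ker} follows.
\end{proof}

\section{Asymptotic analysis}\label{s:asym}

In this section $L_j\to\infty$, the symbols $b_j$ satisfy Condition \ref{c:sym} with common constants, and $b_j(\xi)\to b(\xi)$ for every $\xi\ne0$. No smoothness is required of the limit $b$.

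\subsection{Powers}

\begin{lem}\label{lem:pow}
For every integer $n\ge0$ the integral $\CB(b,\partial\Lambda;g_n)$ converges absolutely, and
\[
L_j^{1-d}\tr D_{L_j}(b_j,\Lambda;g_n)\to\CB(b,\partial\Lambda;g_n).
\]
\end{lem}

\begin{proof}
Both sides vanish for $n\le1$, so let $n\ge2$. Put $K_j(y):=\check b_j(-y)$ and $K(y):=\check b(-y)$. By dominated convergence $K_j\to K$ pointwise, and \eqref{ker} holds for all these functions.

\emph{Step 1: closed paths.} Let $A=\op_1(b_j)$ and $P=\chi_{L_j\Lambda}$. Then
\[
-\CD(A,P;g_n)=\sum_{k=1}^{n-1}(PA)^k(1-P)\cdot(1-P)A^{n-k}P .
\]
By \eqref{Vq} the commutator $[A,P]$ is Hilbert--Schmidt, and hence so are both factors in each term. The trace of the $k$-th term is therefore an integral of kernels. It runs over the closed paths of $n$ steps that start in $L_j\Lambda$ and first leave this set at step $k$. Denote the steps by $y_1,\dots,y_n$, where $y_1+\dots+y_n=0$, and put $s_k=y_1+\dots+y_k$ and $s=(s_1,\dots,s_{n-1})$. Summing over $k$ and integrating over the starting point, we get
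\begin{equation}\label{paths}
-L_j^{1-d}\tr D_{L_j}(b_j,\Lambda;g_n)=\int L_j\,\omega(s/L_j)\prod_{i=1}^nK_j(y_i)\dd y_1\cdots\mathrm dy_{n-1}.
\end{equation}
By Lemma \ref{lem:vol} and \eqref{ker} the integrand is $\lesssim\sum_l|y_l|\prod_i\lu y_i\ru^{-d-\varepsilon}$. This majorant is integrable: in the $l$-th term use $|y_l|\lu y_l\ru^{-d-\varepsilon}\le1$ and integrate over the other $n-1$ steps. This justifies the interchange of integrals above, and it lets us pass to the limit.

Write $\E[F]:=\int F\prod_{i=1}^nK(y_i)\dd y_1\cdots\mathrm dy_{n-1}$. This linear functional is invariant under permutations of $y_1,\dots,y_n$. For a unit vector $\bn$ put $S_k:=\bn\cdot s_k$ and $Y_k:=\max\{0,S_1,\dots,S_k\}$, with $Y_0:=0$. By Lemma \ref{lem:vol}, the right-hand side of \eqref{paths} tends to $\int_{\partial\Lambda}\E[Y_{n-1}]\,\sigma(\mathrm dx)$, where $\bn=\bn_x$.

\emph{Step 2: Kac's identity.} If $S_k\le0$, then $Y_k=Y_{k-1}$. If $S_k>0$, then $Y_k=S_1+Y_{k-1}'$, where $Y'_{k-1}$ is formed from the steps $y_2,\dots,y_k$. Permuting $y_1,\dots,y_k$ does not change $S_k$. Therefore
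\[
\E[Y_k]-\E[Y_{k-1}]=\E[S_1\chi_{\{S_k>0\}}]=\frac1k\,\E[S_k\chi_{\{S_k>0\}}]=\frac1{2k}\,\E[|S_k|].
\]
The last equality holds because $\E[S_k]=(k/n)\E[S_n]=0$. Thus $\E[Y_{n-1}]=\sum_{k=1}^{n-1}\E[|S_k|]/(2k)$.

\emph{Step 3: the coefficient.} In terms of convolution powers,
\[
\E[|S_k|]=\int|\bn\cdot y|\,K^{*k}(y)\,K^{*(n-k)}(-y)\dd y .
\]
Plancherel's theorem and the formula $\int_\R|\ee^{\ii t\tau}-1|^2t^{-2}\dd t=2\pi|\tau|$ turn this into
\[
(2\pi)^{d+1}\E[|S_k|]=\iint\frac{[b^k(\xi)-b^k(\xi+t\bn)]\,[b^{n-k}(\xi)-b^{n-k}(\xi+t\bn)]}{t^2}\dd\xi\dd t .
\]
For $n=2$ the integrand is non-negative, so that
\begin{equation}\label{half}
\sup_{|\bn|=1}\iint\frac{[b(\xi)-b(\xi+t\bn)]^2}{t^2}\dd\xi\dd t<\infty .
\end{equation}
As $b$ is bounded, this gives absolute convergence for every $n$. Now \eqref{B}, \eqref{Un}, and Step 2 show that $\int_{\partial\Lambda}\E[Y_{n-1}]\,\sigma(\mathrm dx)=-\CB(b,\partial\Lambda;g_n)$.
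\end{proof}

\subsection{From powers to holomorphic test functions}

\begin{thm}\label{thm:gen}
Let $L_j$, $b_j$, and $b$ be as above. Let the functions $f_j$ satisfy Condition \ref{c:f} with common $\Delta$, $\delta$, and $C$, and let $f_j\to f$ uniformly on $\Delta$. Then the operators $D_{L_j}(b_j,\Lambda;f_j)$ are of trace class, the integral $\CB(b,\partial\Lambda;f)$ converges absolutely, and
\[
L_j^{1-d}\tr D_{L_j}(b_j,\Lambda;f_j)\to\CB(b,\partial\Lambda;f).
\]
\end{thm}

\begin{proof}
Fix $0<q<\min\{1,\delta\}$. The trace-class property follows from Lemmas \ref{lem:res} and \ref{lem:off}. For $z\notin[0,M]$ put
\[
\tau_j(z):=L_j^{1-d}\tr D_{L_j}(b_j,\Lambda;R_z),\qquad\tau(z):=\CB(b,\partial\Lambda;R_z).
\]
The functions $\tau_j$ are holomorphic by \eqref{resid}, and $\tau$ is holomorphic by \eqref{UR} and \eqref{half}. The same formulas allow us to expand $R_z=\sum_nz^{-n-1}g_n$ term by term for $|z|>M$. So Lemma \ref{lem:pow} says that the Laurent coefficients of $\tau_j$ at infinity converge to those of $\tau$. By \eqref{resb} and \eqref{Vq},
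\begin{equation}\label{tau}
|\tau_j(z)|\lesssim\dist(z,[0,M])^{-1-q}
\end{equation}
uniformly in $j$. Montel's theorem and the identity theorem now give $\tau_j\to\tau$ on the connected set $\mathbb C\setminus[0,M]$. In particular, $\tau$ also satisfies \eqref{tau}. By \eqref{trc} and dominated convergence, with the majorant $C|z|^{\delta-1-q}$,
\begin{equation}\label{lim}
L_j^{1-d}\tr D_{L_j}(b_j,\Lambda;f_j)=\frac1{2\pi\ii}\int_\Gamma f_j(z)\tau_j(z)\dd z\to\frac1{2\pi\ii}\int_\Gamma f(z)\tau(z)\dd z .
\end{equation}

It remains to identify the limit. Regard $\CB(b,\partial\Lambda;f)$ as a single integral over $(\theta,t,\xi,x)$, and call its integrand $G(f)$. By \eqref{cauchy} we have $G(f)=\frac1{2\pi\ii}\int_\Gamma f(z)G(R_z)\dd z$ pointwise. For $z\in\Gamma\setminus\{0\}$, formula \eqref{UR} and the bound \eqref{sector} show that $G(R_{-|z|})\ge0$ and $|G(R_z)|\lesssim G(R_{-|z|})$. Hence
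\[
\int|G(R_z)|\lesssim\tau(-|z|)\lesssim|z|^{-1-q}.
\]
Since $|f(z)|\le C|z|^\delta$, Fubini's theorem applies. It shows that $G(f)$ is integrable and that its integral is the limit in \eqref{lim}.
\end{proof}

\section{Main results at high temperature}\label{s:main}

\subsection{The Hamiltonian and the rescaled Fermi symbol}

We make the assumptions of \cite[Subsection 5.1]{LSS22}, except that $m>0$ need not be an integer.

\begin{cond}\label{c:h}
The real function $h\in C^\infty(\R^d)$ satisfies $|\partial^\beta h(\xi)|\le C_\beta\lu\xi\ru^{2m-|\beta|}$ for all multi-indices $\beta$. There is a function $h_\infty$, positively homogeneous of degree $2m$, such that
\[
\lim_{|\xi|\to\infty}|\xi|^{-2m}|h(\xi)-h_\infty(\xi)|=0,\qquad2\nu:=\min_{|\xi|=1}h_\infty(\xi)>0 .
\]
\end{cond}

For $T\ge1$ put
\[
L:=\alpha T^{1/2m},\qquad\lambda:=\ee^{\mu/T},\qquad h_T(\xi):=\frac{h(T^{1/2m}\xi)}T,\qquad p_T:=\frac1{\lambda+\ee^{h_T}} .
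\]
Then $\op_\alpha(a_{T,\mu})=\op_L(\lambda p_T)$, and therefore
\begin{equation}\label{scale}
\mathrm H_\gamma(T,\mu;\alpha\Lambda)=\tr D_L(\lambda p_T,\Lambda;\eta_\gamma)+\tr D_L(\lambda p_T,\R^d\setminus\overline\Lambda;\eta_\gamma).
\end{equation}
Condition \ref{c:h} gives
\begin{equation}\label{hT}
h_T(\xi)\ge\nu|\xi|^{2m}-C/T,\qquad h_T(\xi)\to h_\infty(\xi)\quad(T\to\infty,\ \xi\ne0).
\end{equation}

\begin{lem}\label{lem:fermi}
The symbols $p_T$ satisfy Condition \ref{c:sym} with $\varepsilon=\min\{1,2m\}$, uniformly in $T\ge1$ and $\lambda>0$.
\end{lem}

\begin{proof}
For $\beta\ne0$ we have
\[
|\partial^\beta h_T(\xi)|\lesssim(T^{-1/2m}+|\xi|)^{2m-|\beta|}\lesssim|\xi|^{\varepsilon-|\beta|}\lu\xi\ru^{2m}.
\]
The function $F(E)=1/(\lambda+\ee^E)$ satisfies $F'=-F(1-\lambda F)$ and $0<\lambda F<1$. Hence $|F^{(k)}(E)|\le C_k\ee^{-E}$ for all $k\ge0$, uniformly in $\lambda$. By \eqref{hT} we get $p_T(\xi)\lesssim\ee^{-\nu|\xi|^{2m}}$, and the chain rule gives
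\[
|\partial^\beta p_T(\xi)|\lesssim\ee^{-\nu|\xi|^{2m}}\sum_{k=1}^{|\beta|}|\xi|^{k\varepsilon-|\beta|}\lu\xi\ru^{2mk}.\qedhere
\]
\end{proof}

In the next two proofs we apply Theorem \ref{thm:gen} along an arbitrary sequence of pairs $(\alpha,T)$ with $L\to\infty$ and $T\to\infty$.

\subsection{Fixed chemical potential}

\begin{thm}\label{thm:mu}
Assume Conditions \ref{c:dom} and \ref{c:h}, and fix $\gamma>0$ and $\mu\in\R$. As $\alpha T^{1/2m}\to\infty$ and $T\to\infty$,
\[
(\alpha T^{1/2m})^{1-d}\,\mathrm H_\gamma(T,\mu;\alpha\Lambda)\to2\,\CB\big((1+\ee^{h_\infty})^{-1},\partial\Lambda;\eta_\gamma\big).
\]
\end{thm}

\begin{proof}
Here $\lambda\to1$. By \eqref{hT}, $\lambda p_T\le2/3$ for large $T$, and $\lambda p_T\to(1+\ee^{h_\infty})^{-1}$ away from the origin. Apply Theorem \ref{thm:gen}, with $M=2/3$ and $f_j=\eta_\gamma$, to both terms in \eqref{scale}.
\end{proof}

\subsection{Fixed particle density}

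Let $\varkappa:=(2\pi)^{-d}\int\ee^{-h_\infty(\xi)}\dd\xi$. Following \cite{LSS22}, define $\delta_\gamma$ and $\eff$ by the first two rows of the table below. The third row is used only in the proof.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
&0<\gamma<1&\gamma=1&1<\gamma<2&\gamma=2&\gamma>2\\\hline
\delta_\gamma&\gamma&1&\gamma&3&2\\
\eff(t)&\frac1{1-\gamma}t^\gamma&-t\ln t&\frac1{1-\gamma}t^\gamma&-\frac43t^3&\frac\gamma{2(\gamma-1)}t^2\\
k_\gamma(\lambda)&0&1-\ln\lambda&\frac\gamma{\gamma-1}&2&\frac\gamma{\gamma-1}
\end{array}
\]

\begin{thm}\label{thm:rho}
Assume Conditions \ref{c:dom} and \ref{c:h}, and fix $\gamma>0$ and $\rho>0$. Let $\mu_\rho(T)$ satisfy $\varrho(T,\mu_\rho(T))\to\rho$ as $T\to\infty$. As $\alpha T^{1/2m}\to\infty$ and $T\to\infty$,
\[
(\alpha T^{1/2m})^{1-d}\,\big(\varkappa T^{d/2m}/\rho\big)^{\delta_\gamma}\,\mathrm H_\gamma(T,\mu_\rho(T);\alpha\Lambda)\to2\,\CB\big(\ee^{-h_\infty},\partial\Lambda;\eff\big).
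\]
\end{thm}

\begin{proof}
With $\mu=\mu_\rho(T)$ we have
\[
T^{d/2m}(2\pi)^{-d}\int\frac{\lambda}{\lambda+\ee^{h_T(\xi)}}\dd\xi=\varrho(T,\mu)\to\rho .
\]
Since $h_T$ is uniformly bounded on the unit ball, this forces $\lambda\to0$. By \eqref{hT}, $p_T\le2$ for large $T$, and $p_T\to\ee^{-h_\infty}$ away from the origin. Dominated convergence in the last display then gives
\begin{equation}\label{fug}
\lambda\,\varkappa T^{d/2m}/\rho\to1 .
\end{equation}

Take $M=2$ and let $\Delta$ have the vertices $0$ and $3\pm\ii$. For small $w$ in the right half-plane the entropy functions are holomorphic, and
\begin{align*}
(1-\gamma)\eta_\gamma(w)&=\gamma\ln(1-w)+\ln\big[1+w^\gamma(1-w)^{-\gamma}\big]\\
&=-\gamma w-\tfrac\gamma2w^2+O(|w|^3)+w^\gamma(1+o(1))\qquad(\gamma\ne1),\\
\eta_1(w)&=-w\ln w+w+O(|w|^2),\\
\eta_2(w)&=-\ln(1-2w+2w^2)=2w-\tfrac43w^3+O(|w|^4).
\end{align*}
In each of the five cases it follows that, as $\lambda\to0$,
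\[
f_\lambda(z):=\lambda^{-\delta_\gamma}\big[\eta_\gamma(\lambda z)-k_\gamma(\lambda)\lambda z\big]=\eff(z)+o(1)\,|z|^{\delta_\gamma}
\]
uniformly on $\Delta$. So for small $\lambda$ the functions $f_\lambda$ satisfy Condition \ref{c:f} with common constants, and they converge uniformly to $\eff$. Linear terms do not contribute to $D_L$, hence
\[
D_L(\lambda p_T,\Lambda;\eta_\gamma)=\lambda^{\delta_\gamma}D_L(p_T,\Lambda;f_\lambda),
\]
and likewise for $\R^d\setminus\overline\Lambda$. The claim follows from \eqref{scale}, Theorem \ref{thm:gen}, and \eqref{fug}.
\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}
\item Each of the two terms in \eqref{scale} contributes one half of the limit. For bounded $\Lambda$ the first term is the local entropy minus its volume term, so the corresponding formulas for the local entropy follow as well.

\item In \cite{LSS22} the number $m$ is taken to be an integer in order to make $h_\infty$ smooth. Smoothness at the origin can fail even then, as $h(\xi)=(1+\xi_1^4+\xi_2^4)^{1/2}$ in $d=2$ shows. Our proof does not use it. The relativistic Hamiltonian $h(\xi)=\lu\xi\ru$, for which $m=1/2$, is covered too.

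\item The simplification relies on the holomorphy of the entropy functions. We do not reprove the intermediate Theorems 5.1 and 5.2 of \cite{LSS22} for test functions that are only piece-wise $C^2$. The entropy asymptotics do not need that generality.
\end{enumerate}

\section{Appendix: The sign of the entanglement entropy}

For $\gamma\le1$ it is shown in \cite[Theorem 3.5]{LSS22}, by operator concavity, that both operators in \eqref{EE} are non-negative. Subsection 6.3 of that paper asks whether the EE stays non-negative for $1<\gamma\le2$. For finitely many fermionic modes this is known \cite{CLE}. Lemma \ref{lem:res} carries the finite-dimensional argument, which is Berezin's \cite{Ber}, over to our setting.

\begin{thm}
Assume Condition \ref{c:dom}. Let $a$ be a Schwartz function with $0\le a\le M<1$, and let $0<\gamma\le2$. Then $\tr D_1(a,\Lambda;\eta_\gamma)\ge0$. In particular, $\mathrm H_\gamma(T,\mu;\Lambda)\ge0$ for all $T>0$ and $\mu\in\R$ whenever $h$ is smooth, has polynomially bounded derivatives, and grows at least like a positive power of $|\xi|$.
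\end{thm}

\begin{proof}
We first recall why $\eta_\gamma$ is concave on $[0,1]$ (cf.\ \cite[Lemma 3.1]{LSS22}). This is clear for $\gamma=1$. Otherwise, with $s=1-t$ and $p=\gamma-1$,
\[
\gamma^{-1}(t^\gamma+s^\gamma)^2\,\eta_\gamma''(t)=p^{-1}(t^p-s^p)^2-(ts)^{p-1}.
\]
This is negative for $p<0$. For $0<p\le1$ write $t/s=\ee^{2x}$. The right-hand side becomes $(ts)^{p-1}[\sinh^2(px)/(p\cosh^2x)-1]$, which is negative because $|\sinh(px)|\le p|\sinh x|$.

Let $A=\op_1(a)$, $P=\chi_\Lambda$, and $V=PA(1-P)$. By Lemma \ref{lem:off}, $V\in\GS_q$ for every $q\in(0,1]$. Choose finite-rank orthogonal projections $\Pi_k$ that commute with $P$ and tend strongly to the identity, and put $A_k=\Pi_kA\Pi_k$. Compute $\tr\CD(A_k,P;\eta_\gamma)$ in an orthonormal eigenbasis $(e_i)$ of $PA_kP$ on the range of $P\Pi_k$. Each term equals $\eta_\gamma(\lu e_i,A_ke_i\ru)-\lu e_i,\eta_\gamma(A_k)e_i\ru$ and is non-negative by Jensen's inequality.

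The off-diagonal blocks $\Pi_kV\Pi_k$ tend to $V$ in trace norm, and $\|\Pi_kV\Pi_k\|_q\le\|V\|_q$. The resolvents of $A_k$ and $PA_kP$ converge strongly. So \eqref{resid}--\eqref{trc} and dominated convergence give $\tr\CD(A_k,P;\eta_\gamma)\to\tr\CD(A,P;\eta_\gamma)$, and the limit is non-negative.
\end{proof}

\end{document}
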